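# All-Order Spin-Locality in the Holomorphic Sector of Higher-Spin Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The holomorphic sector of the nonlinear higher-spin equations in four dimensions is solved to all orders in field variables in which the one-form vertices are ultra-local and the zero-form vertices are projectively-compact spin-local. These variables are read off from the master fields at $z\to\infty$, that is, at the boundary $\tau=0$ of the homotopy space. The limit is shown to exist at every order and to yield Didenko's generating equations. This proves the equivalence of the two generating systems, previously established only at the lowest orders. The change of variables is given by an explicit recursion, and its kernels are entire functions of the spinor derivatives. At second order the construction reproduces the current vertex of the differential homotopy approach.

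## 1 Introduction

### 1.1 General background

Vasiliev's equations [1] determine the higher-spin (HS) vertices up to a choice of field variables. The conventional choice is non-local already at second order [3]. A local current vertex was obtained in [4] by a field redefinition found by hand. Shifted homotopies [5, 6] and their limit $\beta\to-\infty$ [7, 8] then gave spin-local holomorphic vertices of the types $\omega C^2$, $\omega^2C^2$ and $\omega C^3$ [6, 7, 9]. Spin-locality of the holomorphic sector at all orders was conjectured in [5].

A sufficient condition for spinor spin-locality to imply space-time spin-locality, called projective compactness, was given in [10]. The differential homotopy approach [2] derived the projectively-compact vertex $\omega C^2$ directly from the equations of [1]. It was extended to $\omega^2C^2$ in [11], where locality still requires $\beta\to-\infty$. Valerev [12] obtained the projectively-compact vertex $\omega C^3$ and found conditions on the one-form vertices under which the construction continues. For the equations of [1] these conditions are known to hold through $\omega^2C^2$.

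Local holomorphic vertices are known to all orders from other constructions: Didenko's generating system [13, 14], solved explicitly in [15], and chiral HS gravity [16]. Whether they follow from the equations of [1] has remained open [12, 17, 18]. Cohomological arguments [21] suggest a formal equivalence, but do not by themselves control the kernels of the redefinition.

The aim of this paper is to prove that Didenko's vertices do follow from [1], through an explicit redefinition with entire kernels.

Several ingredients come from earlier work. Our functional class is a version of that of [19, 8]. The role of small $\tau$, and a second-order cancellation between $S_1*S_1$ and $B_2*\gamma$, were found in [7, 8]. Vertices were treated as boundary terms in the homotopy space in [2]. The local vertices themselves are those of [13, 15]. What is new is that the boundary values of the master fields exist at all orders and define the local variables.

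### 1.2 Higher-spin equations

We use the conventions of [2] and write $ab:=a_\alpha b^\alpha=-ba$. At $\bar\eta=0$ the fields are independent of $\bar z$. Setting $S=S_0-2i\Lambda$ and absorbing $-i\eta/2$ into $B$, the equations of [1] become

$$
d_xW+W*W=0,\qquad d_zW+d_x\Lambda+\{W,\Lambda\}_*=0,\tag{1.1}
$$

$$
d_z\Lambda+\Lambda*\Lambda=B*\gamma,\qquad d_zB+[\Lambda,B]_*=0,\qquad d_xB+[W,B]_*=0.\tag{1.2}
$$

Here $d_z=\theta^\alpha\partial/\partial z^\alpha$, $\gamma=\nu\,e^{izy}k$, $\nu=\frac12\theta^\alpha\theta_\alpha$, and

$$
(f*g)(z,y)=\int\frac{d^2u\,d^2v}{(2\pi)^2}\,f(z+u,y+u)\,g(z-v,y+v)\,e^{iuv}.\tag{1.3}
$$

The Klein element $k$ obeys $k^2=1$ and anticommutes with $z,y,\theta$. We write it on the right, and write $\theta$ to the left of $dx$.

The dependence on $\bar y$, $\bar k$ and matrix indices is implicit. The equations are consistent for fields valued in any associative algebra, so identities hold separately for each ordering of the factors. Each ordering defines a polylinear map acting on the $y$-dependence. Its *kernel* is its value on $\omega=e^{iqy}$, $C_j=e^{ip_jy}$. We allow arbitrary dependence of $\omega$ and $C$ on $k$. All operations below respect the usual truncation of the topological fields.

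Let $\mathcal E_R$ be the Banach space of entire functions of the spinor arguments $\xi$ with finite $\sup|f(\xi)|e^{-R|\xi|}$, and let $\mathcal E=\bigcup_R\mathcal E_R$. A polylinear map is *regular* if for every $R$ it is bounded from $\mathcal E_R\times\dots\times\mathcal E_R$ to some $\mathcal E_{R'}$. Compositions of regular maps are regular. Their kernels are entire in $q$ and $p_j$, which is the property secured in [2] by compactness of the homotopy space.

### 1.3 Conventional homotopy and the main result

With

$$
\Delta_0f=z^\alpha\frac{\partial}{\partial\theta^\alpha}\int_0^1\frac{dt}{t}f(tz,y,t\theta),
$$

the conventional solution is defined by the recursion

$$
B=C'-\Delta_0[\Lambda,B]_*,\qquad \Lambda=\Delta_0(B*\gamma-\Lambda*\Lambda),\qquad W=\omega'-\Delta_0\{W,\Lambda\}_*.\tag{1.4}
$$

The equations on $\omega'(y)$ and $C'(y)$ are the first equation of (1.1) and the last of (1.2), taken at $z=0$. It is standard that this solves (1.1), (1.2) order by order in $C'$ [1, 20]. A subscript $n$ denotes the degree in the zero-forms.

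**Theorem.** *There is a change of variables*

$$
\omega=\omega'+\sum_{n\ge1}\omega_n(\omega',C',\dots,C'),\qquad C=C'+\sum_{n\ge2}C_n(C',\dots,C'),\tag{1.5}
$$

*regular at each order together with its inverse, which brings the dynamical equations to the form*

$$
d_x\omega+\omega*\omega=\sum_{n\ge1}\Upsilon(\omega^2C^n),\qquad d_xC+[\omega,C]_*=\sum_{n\ge2}\Upsilon(\omega C^n).
$$

*All kernels of these vertices are finite sums of integrals over compact polytopes, with the following properties.*

1. *For $\Upsilon(\omega C^n)$ the integrand is $(qy)^{n-1}$ times the exponential of a combination of $qy$, $p_jy$ and $qp_j$. The vertex is thus spin-local (no $p_ip_j$) and projectively-compact (overall factor $qy$).*
2. *For $\Upsilon(\omega^2C^n)$ the integrand is $(q_1q_2)^n$ times the exponential of a combination of $q_iy$, $q_1q_2$ and $q_ip_j$. The vertex is thus ultra-local (neither $p_ip_j$ nor $p_jy$).*
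3. *The vertices coincide with those of [13], up to the normalization of $C$.*

Substituting the inverse of (1.5) into (1.4) gives a solution of the original equations, with the original star product, that has these vertices. It differs from the conventional one only by the choice of the $d_z$-cohomological terms.

The rest of the paper is organized as follows. Section 2 introduces the functional class and the boundary limit. Section 3 proves that the solution (1.4) belongs to this class. The change of variables is constructed in Section 4, and the vertices are evaluated in Section 5. Section 6 compares the second order with known results, and Section 7 concludes.

## 2 Boundary of the homotopy space

### 2.1 Functional class

Let $\bar\tau:=1-\tau$. A *density* $\varphi(w,u,\theta;\tau)$ is an integrable function of $\tau\in[0,1]$ with values in some $\mathcal E_R$, smooth in $\tau$ near both end points, these included. The class $\mathcal H^r$ consists of the $r$-forms in $\theta$

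$$
f=f_0+\int_0^1d\tau\,\tau^{r-1}\bar\tau^{1-r}\,\varphi(\tau z,\bar\tau y,\theta;\tau)\,e^{i\tau zy}\tag{2.1}
$$

and their products with $k$, subject to the following conditions.

- For $r=0$: $f_0=f_0(y)\in\mathcal E$ and $\varphi(0,u;0)=0$.
- For $r=1$: $f_0=0$ and $\varphi(w,u,\theta;0)=(\theta w)\,\varphi'(w,u)$.
- For $r=2$: $f_0=\nu\,c(z)e^{izy}$ with $c\in\mathcal E$, and $\varphi(w,0,\theta;1)=0$.

By the Borel transform, any element of $\mathcal E_R$ is an integral of $e^{i(wa+bu)}$ over a fixed compact torus of values of $(a,b)$, with a weight bounded by its norm. It therefore suffices to give formulae on exponentials. All operations below are bounded on densities, including their $\tau$-derivatives near the end points, after increasing $R$. This gives the regularity claimed in the Theorem.

On the domain $U_R=\{\operatorname{Im}zy>R|z|\}$, with $R$ large, put

$$
I_m[\varphi]:=\int_0^\infty ds\,s^{m-1}\varphi(sz,y)\,e^{iszy}.
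$$

Functions that agree on some $U_R$ are identified.

**Lemma 1.** *For $f\in\mathcal H^r$ the limit*

$$
\sigma(f):=\lim_{\lambda\to+\infty}f(\lambda z,y,\lambda\theta)=\delta_{r,0}f_0+I_r[\varphi|_{\tau=0}]\tag{2.2}
$$

*exists locally uniformly on $U_R$ for large $R$.*

*Proof.* Put $\tau=s/\lambda$. For small $\tau$ the integrand is dominated by a power of $s$ times $e^{-s(\operatorname{Im}zy-R|z|)}$. At $r=0$ the pole $1/s$ is cancelled because $\varphi(0,u;0)=0$. The rest of the interval, and $f_0$ at $r=2$, are exponentially small in $\lambda$. ∎

Since the convergence is locally uniform, $\sigma$ commutes with $d_z$. Denote $\mathcal D^r:=\sigma(\mathcal H^r)$ for $r=0,1$. Elements of $\mathcal D^1$ have the form $\theta z\,I_2[\varphi']$. They are scale invariant and annihilated by $z^\alpha\partial/\partial\theta^\alpha$. Since $z$ has two components, Cartan's formula gives

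$$
d_z\mathcal D^1=0.\tag{2.3}
$$

### 2.2 Star multiplication formulae

Let $\star$ be the Moyal product in $y$ at fixed $z$:

$$
e^{iAy}\star F=e^{iAy}F(z,y+A),\qquad F\star e^{iAy}=e^{iAy}F(z,y-A).\tag{2.4}
$$

Every $I_m[\varphi]$ is a superposition of $e^{iAy}$ with $A=sz+b$ and $b$ bounded. Such shifts preserve $U_R$ up to a change of $R$. Hence $\star$ is well defined and associative on these functions, and $d_z$ obeys the Leibniz rule.

**Lemma 2.** *If $r_1+r_2\le1$, then $\mathcal H^{r_1}*\mathcal H^{r_2}\subset\mathcal H^{r_1+r_2}$ and*

$$
\sigma(f_1*f_2)=\sigma(f_1)\star\sigma(f_2).
$$

*Moreover, $\mathcal H^1*\mathcal H^1\subset\mathcal H^2$ and $\mathcal H^0*\gamma\subset\mathcal H^2$.*

*Proof.* For $e(\tau;a,b)=\exp i[\tau z(y+a)+\bar\tau\,by]$, Gaussian integration in (1.3) gives

$$
e(\tau_1;a_1,b_1)*e(\tau_2;a_2,b_2)=e^{i(\tau_1a_1-\bar\tau_1b_1)(\tau_2a_2+\bar\tau_2b_2)}\,e(\tau;a,b),\tag{2.5}
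$$

where

$$
\tau=\tau_1\bar\tau_2+\bar\tau_1\tau_2,\qquad \alpha=\tau_1\bar\tau_2/\tau,\qquad \alpha'=\bar\tau_1\bar\tau_2/\bar\tau,
$$

$$
a=\alpha(a_1-b_2)+(1-\alpha)(a_2+b_1),\qquad b=\alpha'(b_1+b_2)+(1-\alpha')(a_1-a_2).
$$

As $\alpha,\alpha'\in[0,1]$, the product of two integrands is $\Phi(\tau z,\bar\tau y)e^{i\tau zy}$ with $\Phi\in\mathcal E$. Where the densities are smooth, $\Phi$ is smooth in $\tau_1,\tau_2,\alpha,\alpha'$.

At $\tau_j=0$ the variable $a_j$ drops out of (2.5), so $\Phi$ involves only $\varphi_j(0,u;0)$. For $r_j=0$ this vanishes and cancels the pole $1/\tau_j$. The resulting density is therefore integrable away from $\tau=0,1$.

Values of $\tau$ near $0$ come from the corners $(\tau_1,\tau_2)=(0,0),(1,1)$. Values near $1$ come from $(0,1),(1,0)$. Near $(0,0)$ use the coordinates $(\alpha,\tau)$. Up to smooth factors equal to one at $\tau=0$,

$$
\tau_1=\alpha\tau,\qquad\tau_2=(1-\alpha)\tau,\qquad d\tau_1d\tau_2=\tau\,d\tau\,d\alpha .
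$$

The other corners are treated in the same way, replacing $\tau_j$ by $\bar\tau_j$ where appropriate and using $(\alpha',\bar\tau)$ for the last two. With $r=r_1+r_2$, the four corners contribute smooth functions multiplied, respectively, by

$$
\tau^{r-1},\qquad\tau^{3-r},\qquad\bar\tau^{1-r+2r_1},\qquad\bar\tau^{1-r+2r_2}.\tag{2.6}
$$

These powers are allowed by (2.1). For $r_1=r_2=1$ they also give $\varphi|_{\tau=1}=0$.

For $r\le1$ the corner $(1,1)$ does not contribute to the density at $\tau=0$. By (2.5), that density equals

$$
e^{-iwu}\int_0^1d\alpha\,\alpha^{r_1-1}(1-\alpha)^{r_2-1}\big[\varphi_1(\alpha w,u;0)e^{i\alpha wu}\big]\star\big[\varphi_2((1-\alpha)w,u;0)e^{i(1-\alpha)wu}\big],
$$

with $\star$ acting on $u$. It vanishes at $w=0$ if $r=0$, and contains the factor $\theta w$ if $r=1$. The substitution $s_1=\alpha s$, $s_2=(1-\alpha)s$ shows that its image under $I_r$ is $\sigma(f_1)\star\sigma(f_2)$. The terms with $f_0(y)$ are the cases $\tau_j=0$ of (2.5), with no integration over $\tau_j$.

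Finally, $f*e^{izy}=e^{izy}f(-y,-z)$ exchanges $\tau$ with $\bar\tau$ and $w$ with $-u$. This gives $\mathcal H^0*\gamma\subset\mathcal H^2$. ∎

For $r=2$ the corner $(1,1)$ does contribute, and $\sigma$ is not multiplicative. The product $\Lambda*\Lambda$ therefore needs the separate argument of Section 3.

### 2.3 Integration by parts

**Lemma 3.** *Suppose that $\delta_{m,0}f_0+I_m[\varphi]=0$, where $\varphi(0,u)=0$ if $m=0$. Then there is $\psi\in\mathcal E$, depending linearly and boundedly on $(f_0,\varphi)$, such that*

$$
\varphi=\Big(m+w^\alpha\frac{\partial}{\partial w^\alpha}+iwu\Big)\psi,\tag{2.7}
$$

*and $\psi(0,u)=f_0(u)$ if $m=0$. Equivalently, the integrand of $I_m[\varphi]$ is $\partial_s\big(s^m\psi(sz,y)e^{iszy}\big)$.*

*Proof.* The entire function

$$
\psi(w,u)=e^{-iwu}\Big[\delta_{m,0}f_0(u)+\int_0^1dt\,t^{m-1}\varphi(tw,u)e^{itwu}\Big]\tag{2.8}
$$

solves (2.7). Where $\operatorname{Im}wu\le R|w|+1$, formula (2.8) gives an exponential bound directly. In the remaining region the hypothesis turns it into

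$$
\psi=-\int_1^\infty dt\,t^{m-1}\varphi(tw,u)e^{i(t-1)wu}.
$$

This is bounded by $\|\varphi\|\,e^{R(|w|+|u|)}\int_1^\infty t^{m-1}e^{1-t}dt$. ∎

### 2.4 Contracting homotopy

**Lemma 4.** *One has $\Delta_0\mathcal H^1\subset\mathcal H^0$. If $J\in\mathcal H^2$ and $\sigma(J)=0$, then $\Delta_0J\in\mathcal H^1$.*

*Proof.* Let $\iota_w=w^\alpha\partial/\partial\theta^\alpha$. The substitution $T=t\tau$ shows that $\Delta_0$ maps the integral in (2.1) to an $(r-1)$-form of the same type, with density

$$
\tilde\varphi(w,u;T)=\bar T^{\,r-2}\int_T^1\frac{d\tau}{\tau}\,\bar\tau^{1-r}\,\iota_w\varphi\big(w,\bar\tau u/\bar T;\tau\big).\tag{2.9}
$$

The substitution $\bar\tau=x\bar T$ shows that $\tilde\varphi$ is smooth at $T=1$. For $r=2$ this uses $\varphi(w,0;1)=0$. At $T=0$ it is smooth provided that $\iota_w\varphi|_{\tau=0}=0$. Otherwise it contains $\log T$.

For $r=1$ this condition is part of the definition of $\mathcal H^1$, and $\tilde\varphi$ vanishes at $w=0$.

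For $r=2$ and $\sigma(J)=0$, Lemma 3 writes $\varphi|_{\tau=0}$ as $\nu$ times the right-hand side of (2.7) with $m=2$. Subtract from $J$ the vanishing integral

$$
\nu\int_0^1d\tau\,\partial_\tau\big[\tau^2\bar\tau^2\psi(\tau z,\bar\tau y)e^{i\tau zy}\big].\tag{2.10}
$$

It has the form (2.1), with the same density as $J$ at $\tau=0$. The new density of $J$ thus vanishes at $\tau=0$. Since $\iota_w\nu=\theta w$, the result (2.9) has the required factor. The term $f_0$ contributes the density $\theta w\,c(w)$. ∎

## 3 Absence of logarithms

By Lemma 4, the only possible obstruction to staying in the class is the boundary value of the source of $\Lambda$. We now show that HS covariance forces it to vanish.

**Proposition.** *The solution (1.4) has $W_n,B_n\in\mathcal H^0$ and $\Lambda_n\in\mathcal H^1$ for all $n$.*

*Proof.* By (2.5), every term of (1.4) is in any case a finite-dimensional integral of Gaussians, so equations (1.1), (1.2) may be used at any order.

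We have $W_0=\omega'$ and $B_1=C'$. Assume the claim for $B_j$ with $j\le n$, and for $W_j,\Lambda_j$ with $j<n$. By Lemma 2,

$$
J_n:=d_z\Lambda_n=B_n*\gamma-\sum_{j=1}^{n-1}\Lambda_j*\Lambda_{n-j}\in\mathcal H^2 .
$$

It suffices to prove that $\sigma(J_n)=0$. Lemmas 2 and 4 then give the claim for $\Lambda_n$, $W_n$ and $B_{n+1}$.

Let $d_x^{(j)}$ be the part of $d_x$ that raises the degree in $C'$ by $j$. In particular, $d_x^{(0)}C'=-[\omega',C']_*$. The second equation of (1.1) at order $n$ is

$$
d_x^{(0)}\Lambda_n+\{\omega',\Lambda_n\}_*+d_zW_n+X_n=0,\qquad X_n=\sum_{j=1}^{n-1}\Big(\{W_{n-j},\Lambda_j\}_*+d_x^{(n-j)}\Lambda_j\Big).
$$

The vertices inserted by $d_x^{(n-j)}$ involve only fields covered by the induction hypothesis, evaluated at $z=0$. They belong to $\mathcal E$, so $X_n\in\mathcal H^1$. Applying $d_z$ gives

$$
d_x^{(0)}J_n+[\omega',J_n]_*=d_zX_n.\tag{3.1}
$$

Now apply $\sigma$. The right-hand side vanishes by (2.3). On the left, the formulae

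$$
e^{iqy}*J=e^{iqy}J(z-q,y+q),\qquad J*e^{iqy}=e^{iqy}J(z-q,y-q)
$$

show that $*$ turns into $\star$. Write $T(C_1,\dots,C_n)$ for the polylinear map $\sigma(J_n)$. Separating the orderings in (3.1), we obtain for any function $a(y,k)$

$$
a\star T(C_1,\dots)=T(a*C_1,\dots),\qquad T(\dots,C_n)\star a=T(\dots,C_n*a),
$$

$$
T(\dots,C_j*a,C_{j+1},\dots)=T(\dots,C_j,a*C_{j+1},\dots).
$$

Consequently, with $T_0=T(1,\dots,1)$,

$$
T(C_1,\dots,C_n)=(C_1*\dots*C_n)\star T_0,\qquad a\star T_0=T_0\star a.\tag{3.2}
$$

Write $T_0=\nu(F_0+F_1k)$ and take $a=y_\alpha$. This gives $y_\alpha F_1=0$ and $\partial F_0/\partial y^\alpha=0$. Hence $F_1=0$, and $F_0$ depends on $z$ only.

Every $z\neq0$ occurs in $U_R$, so $F_0$ is holomorphic on $\mathbb C^2\setminus\{0\}$. By scale invariance of $T_0$ it is homogeneous of degree $-2$. By Hartogs' theorem it extends holomorphically to $z=0$, which forces $F_0=0$. Thus $T=0$. ∎

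## 4 Boundary form of the HS equations

By the Proposition and Lemma 2, the boundary values $\hat W=\sigma(W)\in\mathcal D^0$ and $\hat\Lambda=\sigma(\Lambda)\in\mathcal D^1$ exist and obey

$$
d_x\hat W+\hat W\star\hat W=0,\qquad d_z\hat W+d_x\hat\Lambda+\{\hat W,\hat\Lambda\}_\star=0.\tag{4.1}
$$

The first-order term of $\hat\Lambda$ is $L[C']$, where

$$
L[C]:=\theta z\int_0^\infty ds\,s\,e^{iszy}\,C(-sz,k)\,k,\qquad L[e^{ipy}]=-\frac{\theta z}{(z(y+p))^2}\,k .
$$

We shall show that $\hat\Lambda$ is gauge equivalent to $L[C]$ for a suitable $C$.

### 4.1 Reordering

Let $G_s(a,b)=\exp i[sz(y+a)+by]$. On integrands define the reordering

$$
OF=\int\frac{d^2u\,d^2v}{(2\pi)^2}\,e^{iuv}F(z+u,y+v).
$$

For a polynomial $\pi(z)$, Gaussian integration gives

$$
O[\pi(z)G_s(a,b)]=\bar\tau^2\,\pi\big(\bar\tau(z-b)\big)\exp i[\tau z(y+a)+\bar\tau\,by+\tau\,ab],\qquad\tau=\frac{s}{1+s}.\tag{4.2}
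$$

The operator $O$ commutes with $\partial_s$ and $d_z$. Integrating (4.2) over $s$ defines it on $f_0+I_0[\varphi]$ and on $I_1[\varphi]$, hence on $\mathcal D^0$, $d_z\mathcal D^0$ and $\mathcal D^1$. The result is an entire function of $z$ and $y$.

This definition is independent of the chosen density. Indeed, by Lemma 3 a vanishing element has a total derivative as its integrand. The boundary term at $s=\infty$ is of order $s^m\bar\tau^2$ and vanishes for $m\le1$. The term at $s=0$ cancels $f_0$.

Define $PF:=OF|_{z=0}$ for $F\in\mathcal D^0$. Then $Pf=f$ for $f\in\mathcal E$. Formula (4.2) also gives

$$
OL[C]=\theta z\int_0^1d\tau\,\tau\,e^{i\tau zy}C(-\tau z,k)\,k=\Delta_0(C*\gamma).\tag{4.3}
$$

### 4.2 Cohomology

For a fixed spinor $q$ and $m\ge0$, set $Y=y+a$ and

$$
E_m(a,\beta)=\Big(\frac{i\,zq}{zY}\Big)^me^{i\beta\,qy},\qquad X_m(a,\beta)=-\frac{\theta z}{(zY)^2}\,E_m(a,\beta).
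$$

Here $\beta$ is a scalar parameter, unrelated to the shift parameter of [7]. Since $(i/zY)^m$ is a Laplace integral over $s$, these functions belong to $\mathcal D^0$ and $\mathcal D^1$, respectively. We have $PE_m=0$ for $m\ge1$, because (4.2) leaves the prefactor $(zq)^m$.

The Schouten identity gives $d_z(zq/zY)=(\theta z)(qY)/(zY)^2$. Combining it with

$$
e^{i\beta qy}=e^{-i\beta qa}\Big(1+i\,qY\int_0^\beta d\beta'\,e^{i\beta'qY}\Big),
$$

we find

$$
X_m(a,\beta)\,k=L\Big[\frac{(qy)^m}{(m+1)!}\,e^{i(ay-\beta qa)}\Big]-\frac{1}{m+1}\,d_z\int_0^\beta d\beta'\,e^{-i(\beta-\beta')qa}E_{m+1}(a,\beta')\,k.\tag{4.4}
$$

**Lemma 5.** *Every $X\in\mathcal D^1$ has a unique decomposition*

$$
X=L[QX]+d_zHX,\qquad QX\in\mathcal E,\quad HX\in\mathcal D^0,\quad PHX=0,\tag{4.5}
$$

*with $Q$ and $H$ bounded. If $F\in\mathcal D^0$ and $d_zF=L[c]$, then $c=0$ and $F=PF$.*

*Proof.* At $m=0$, $\beta=1$, $q=b$, formula (4.4) decomposes $\theta z\int ds\,s\,G_s(a,b)$ for arbitrary $a,b$. Superposition proves existence and boundedness.

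Let $d_zF=L[c]$. By (4.3), $c*\gamma=d_zOL[c]=d_z^2OF=0$, so $c=0$ and $d_zF=0$.

For fixed $y$ with $|y|>R$, the allowed values of $z$ form a non-empty convex cone. Hence $F=f(y)$ there, and $f$ extends to an entire function by Hartogs' theorem. Choosing $|z|=1$ with $\operatorname{Im}zy=|y|$ shows that $f\in\mathcal E$. Thus $PF=f=F$. Uniqueness of (4.5) follows. ∎

### 4.3 Change of variables

We look for $g=1+g_2+g_3+\dots\in\mathcal D^0$ and $C=C'+C_2+\dots$, both polylinear in $C'$, such that

$$
d_zg+\hat\Lambda\star g=g\star L[C].
$$

At order $n\ge2$ this reads $L[C_n]-d_zg_n=N_n$, where $C_1=C'$ and

$$
N_n=\hat\Lambda_n+\sum_{j=2}^{n-1}\big(\hat\Lambda_{n-j}\star g_j-g_j\star L[C_{n-j}]\big)\in\mathcal D^1 .
$$

By Lemma 5 the equation is solvable at every order. We set

$$
C_n=QN_n,\qquad g_n=-HN_n,\qquad \mathcal W=g^{-1}\star(d_xg+\hat W\star g),\qquad\omega=P\mathcal W.\tag{4.6}
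$$

This is the change of variables (1.5). It is a composition of bounded operations, hence regular. It starts with the identity, so it has an order-by-order inverse, which is also regular.

The pair $(\mathcal W,L[C])$ is a gauge transform of $(\hat W,\hat\Lambda)$ and therefore obeys (4.1). Since $d_xL[C]=-L[d_xC]$, the second equation of (4.1) becomes

$$
d_z\big(\mathcal W+H\{\mathcal W,L[C]\}_\star\big)=L\big[d_xC-Q\{\mathcal W,L[C]\}_\star\big].
$$

Applying Lemma 5 to this equation, and $P$ to the first equation of (4.1), we obtain

$$
\mathcal W=\omega-H\{\mathcal W,L[C]\}_\star,\qquad d_xC=Q\{\mathcal W,L[C]\}_\star,\qquad d_x\omega=-P(\mathcal W\star\mathcal W).\tag{4.7}
$$

The first relation determines $\mathcal W$ recursively in terms of $\omega$ and $C$. The other two are the dynamical equations in the new variables.

## 5 Vertices

### 5.1 Zero-form sector

Take $\omega=e^{iqy}=E_0(a,1)$ and recall that $L[e^{ipy}]=X_0(p,0)k$. By (2.4) and the Feynman parametrization,

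$$
E_m(a,\beta)\star X_0(p,0)=m(m+1)\int_0^1d\alpha\,\alpha^{m-1}(1-\alpha)\,X_m\big(\alpha a+(1-\alpha)(p+\beta q),\beta\big).\tag{5.1}
$$

For $m=0$ the integral is replaced by evaluation at $\alpha=0$. For the opposite order of factors, $p+\beta q$ is replaced by $p-\beta q$. Moving $k$ through a factor reverses the signs of its spinor parameters.

By induction, (4.4) and (5.1) show that $\mathcal W_n$ is a finite sum of integrals, over compact polytopes, of

$$
e^{iq\ell}\,E_n(a,\beta),\tag{5.2}
$$

where $\ell$ and $a$ are linear combinations of $q$ and the $p_j$, and $q$ may enter with either sign.

The vertex with $n$ zero-forms is $Q\{\mathcal W_{n-1},L[C]\}_\star$. By (4.4), its integrand is $(qy)^{n-1}e^{i(ay+q\ell)}$ with some other such $a$ and $\ell$. This proves statement 1 of the Theorem.

For example, consider the ordering $\omega C\dots C$ with $k$-independent arguments. Put

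$$
a_1=p_1+q,\qquad a_j=\alpha_ja_{j-1}+(1-\alpha_j)\big((-1)^{j-1}p_j+\beta_{j-1}q\big).
$$

With $1=\beta_0\ge\beta_1\ge\dots\ge\beta_{n-1}\ge\beta_n=0$, the kernel is

$$
(-1)^n(qy)^{n-1}\int\prod_{j=1}^{n-1}d\beta_j\int_{[0,1]^{n-1}}\prod_{j=2}^{n}d\alpha_j\,\alpha_j^{j-2}(1-\alpha_j)\,\exp i\Big[a_ny-\sum_{j=1}^n(\beta_{j-1}-\beta_j)\,qa_j\Big]k^{n-1}.\tag{5.3}
$$

At $n=1$ this is $-\omega*C$, as it should be.

### 5.2 One-form sector

The vertex of degree $n\ge1$ is $-P\sum_m\mathcal W_m\star\mathcal W_{n-m}$. By (2.4), the product of two terms (5.2) is a compact superposition of

$$
e^{i(q_1\ell_1+q_2\ell_2)}\,(zq_1)^m(zq_2)^{n-m}\int_0^\infty ds\,s^{n-1}G_s(a,b),\qquad b=\beta_1q_1+\beta_2q_2 .
$$

By (4.2), the operator $P$ replaces $z$ in the prefactor by $-\bar\tau b$, which gives a multiple of $(q_1q_2)^n$. The measure becomes $\tau^{n-1}\bar\tau\,d\tau$ on $[0,1]$, and $G_s$ becomes $\exp i(\bar\tau\,by+\tau\,ab)$. Since $b$ contains no $p_j$, neither $p_ip_j$ nor $p_jy$ appears. This proves statement 2.

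### 5.3 Relation to Didenko's generating system

The system of [13] uses the product

$$
f\circ g=\int\frac{d^2u\,d^2v\,d^2u'd^2v'}{(2\pi)^4}\,f(z+u',y+u)\,g(z-v,y+v+v')\,e^{iuv+iu'v'}.
$$

It consists of equations (1.1) with $\circ$ in place of $*$, together with

$$
\Lambda=\Delta_0(C*\gamma),\qquad d_xC*\gamma=d_z\{W,\Lambda\}_\circ .
$$

Its vertices are obtained by solving for $W$ with the condition $W|_{z=0}=\omega$, which fixes $W$ uniquely.

On plane waves $e^{i(zA+By)}$ the operator $O$ is multiplication by $e^{iAB}$. The product $\star$ gives the factor $e^{-iB_1B_2}$, while $\circ$ gives $e^{i(A_1B_2+A_2B_1-B_1B_2)}$. Therefore

$$
O(F_1\star F_2)=OF_1\circ OF_2 .
$$

Together with (4.1) and (4.3), this shows that $(O\mathcal W,OL[C])$ obeys (1.1) with the product $\circ$. Applying $d_z$ to the second of these equations gives the equation on $d_xC$. Finally, $O\mathcal W|_{z=0}=\omega$ by (4.6). This proves statement 3 and completes the proof of the Theorem.

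## 6 Lower-order computations

### 6.1 Current vertex

At $n=2$ put $\rho=\alpha_2$ and $x=\rho+(1-\rho)\beta_1$ in (5.3). The kernel becomes

$$
qy\int_{0\le\rho\le x\le1}d\rho\,dx\,\exp i\big[(xq+\rho p_1-(1-\rho)p_2)y+(x-\rho-1)\,qp_1+(x-\rho)\,qp_2\big]k .
$$

Up to the normalization of $C$, this is the $\omega CC$ part of the projectively-compact current $J^\eta_{pc}$ of [2], taken at zero shift parameter $\beta$. The variables of [2] are $\sigma_\omega=-x$, $\sigma_1=-\rho$ and $\sigma_2=1-\rho$.

### 6.2 Field redefinition

For arguments $e^{ip_1y}$ and $e^{ip_2y}$ put

$$
a_1=p_1,\qquad a_2=-p_2,\qquad b=a_1-a_2,\qquad a(\alpha)=\alpha a_1+(1-\alpha)a_2 .
$$

Formulae (1.4) and (2.5) give

$$
B_2*\gamma=\nu\int_{0\le t\le\tau\le1}d\tau\,dt\,e^{i(\tau zy+\bar\tau by+(1-t)a_1a_2)}\big[a_2y\,e^{itza_2}-a_1y\,e^{itza_1}\big],
$$

$$
\Lambda_1*\Lambda_1=-\delta_1\delta_2\int d\tau_1d\tau_2\,e^{i[\tau z(y+a(\alpha))+\tau_1\tau_2(by+a_1a_2)]},\qquad\delta_j=\theta^\beta\frac{\partial}{\partial a_j^\beta},
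$$

with $\tau$ and $\alpha$ as in (2.5). The density of $J_2$ at $\tau=0$ is $\nu$ times

$$
e^{i(a_1a_2+bu)}\int_0^1d\alpha\,\Big[a_2u\,e^{i\alpha wa_2}-a_1u\,e^{i\alpha wa_1}-\big(2i-wa(\alpha)-wu-a_1a_2-bu\big)e^{iwa(\alpha)}\Big].
$$

The last term comes from the corner $(1,1)$. By Stokes' theorem on the triangle with vertices $0,a_1,a_2$, this density has the form (2.7) with $m=2$ and

$$
\psi=e^{i(a_1a_2+bu)}\Big[-i\int_0^1d\alpha\,e^{iwa(\alpha)}+a_1a_2\int_{x_j\ge0,\;x_1+x_2\le1}d^2x\,e^{iw(x_1a_1+x_2a_2)}\Big].
$$

This confirms directly that $\sigma(J_2)=0$.

For $\tau>0$, the map $Q\sigma\Delta_0$ sends $\nu e^{i(\tau zy+zA+By)}$ to $\tau^{-2}e^{i(Ay-BA)/\tau}k$. It annihilates the first integrand above because $a_ja_j=0$, and the second because $(\theta y)^2=0$. Hence $C_2$ comes entirely from the subtraction (2.10), and equals $Q(\theta z\,I_2[\psi])$:

$$
C_2=-i\int_{x_j\ge0}d^3x\,\delta'(1-x_1-x_2-x_3)\,\exp i\big[(x_1p_1-x_2p_2)y-x_3\,p_1p_2\big]k .
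$$

This is the simplex form of the redefinition found by hand in [4]. Here it is the first step of the recursion (4.6).

## 7 Conclusion

The holomorphic sector of the equations of [1] is spin-local at all orders, as conjectured in [5]. Its vertices can be chosen ultra-local and projectively-compact, and they are then those of [13]. The local variables are defined by the master fields at $z=\infty$ rather than at $z=0$. The cancellation needed for these boundary values to exist follows at all orders from the covariance relation (3.2).

The argument applies equally to the antiholomorphic sector. In the full theory one may add the two redefinitions, since each vanishes when its own coupling is set to zero. All vertices proportional to $\eta^n$ or to $\bar\eta^n$ then take the local form simultaneously. The proof also holds for any associative coefficient algebra, so it covers the matrix extensions.

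The results are perturbative and concern the kernels acting on the holomorphic variables. We have not addressed convergence of the series in $C$ or the mixed $\eta\bar\eta$ vertices. The redefinition (1.5) is itself not spin-local, as is already the case at second order [4], because it starts from the non-local conventional frame.
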